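# The poles of the beta function of a knot

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $K$ be a closed rectifiable curve of length $L$ in $\mathbb R^n$, with arc-length parameterization $\gamma:\mathbb R/L\mathbb Z\to\mathbb R^n$. We do not assume that $\gamma$ is injective. The beta function of $K$ is defined for $\operatorname{Re}s>0$ by

$$B_K(s)=\iint\|\gamma(x)-\gamma(y)\|^s\,dx\,dy .$$

Brylinski [Br] proved that for a smooth knot it continues meromorphically to $\mathbb C$, with at most simple poles at $-1,-3,-5,\dots$. The residue $R_j(K)$ at $-2j-1$ is the integral of a local expression, and $R_0=2L$. In this note we determine which curves admit such a continuation, and which of these points have to be poles.

For $\sigma>1$, say that $K$ has *property* $(M_\sigma)$ if $B_K$ continues to $\operatorname{Re}s>-\sigma$ with no singularities except simple poles at negative odd integers, and with residue $2L$ at $-1$. The last condition excludes, for instance, a circle traversed twice. We write $H^r$ for the $L^2$ Sobolev space.

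**Theorem 0.1.** *Let $\sigma>2$.*

*(1) $K$ has property $(M_\sigma)$ if and only if $\gamma$ is injective and $\gamma\in H^r$ for every $r<(\sigma+1)/2$.*

*(2) In that case, $\gamma\in H^{(\sigma+1)/2}$ if and only if $\cos(\pi s/2)B_K(s)$ stays bounded as the real variable $s$ decreases to $-\sigma$.*

*(3) In that case, the residues in $\operatorname{Re}s>-\sigma$ are given by the local formula of the smooth case, extended by continuity.*

*The same holds for $1<\sigma\le2$ if $\gamma$ is bi-Lipschitz.*

In particular Brylinski's theorem has a converse: **a closed rectifiable curve has property $(M_\sigma)$ for every $\sigma$ if and only if it is a $C^\infty$ knot.**

Brylinski's theorem was extended to smooth submanifolds in [F-V] and [O-S]. For curves of class $C^{k+1}$, O'Hara [O1, Cor. 2.2] obtained the half-plane $\operatorname{Re}s>-k-1$. Theorem 0.1 gives $\operatorname{Re}s>-2k-1$, and shows that this is optimal. A corresponding gain of derivatives in the residues is conjectured, and proved in some cases, in [O2]. The closest earlier result in the converse direction is due to Blatt [Bl]: for $2\le\tau<3$, O'Hara's energy of exponent $\tau$ is finite exactly for injective curves in $H^{(\tau+1)/2}$.

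The points $-1$ and $-3$ are poles for every smooth knot, since $R_1=\frac14\int\kappa^2dx$ [O-S]. No other pole is forced.

**Theorem 0.2.** *Let $(r_j)_{j\ge2}$ be real numbers with $|r_j|\le C^j$ for some $C$. Every tame knot type in $\mathbb R^3$ contains a $C^\infty$ knot $K$ with $R_j(K)=r_j$ for all $j\ge2$.*

*Hence the sets of poles of smooth knots of a given type are exactly the sets $\{-1,-3\}\cup S$, with $S$ an arbitrary subset of $\{-5,-7,\dots\}$.*

Real-analytic knots behave differently: they always have infinitely many poles (Proposition 5.1). I know of no earlier result on these questions about the pole set. The growth condition in Theorem 0.2 is not optimal, and we do not describe all possible sequences of residues.

Theorem 0.1 is proved in §2, and Theorem 0.2 in §§3–4.

## 1. The case of smooth knots and of helices

Put $T=\gamma'$. For any rectifiable curve we have $\|\gamma(x+\frac h2)-\gamma(x-\frac h2)\|^2=h^2(1-u(x,h))$, where

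$$u(x,h)=\frac12\iint_{[-1/2,1/2]^2}\|T(x+ah)-T(x+bh)\|^2\,da\,db$$

is even in $h$. Therefore

$$B_K(s)=2\int_0^{L/2}\!\!\int h^s(1-u)^{s/2}\,dx\,dh.\tag{1-1}$$

For a smooth knot, Taylor expansion in $h$ gives the local formula

$$R_j(K)=2\int[h^{2j}]\,(1-u)^{-j-1/2}\,dx,\tag{1-2}$$

where $[h^m]$ denotes a Taylor coefficient. For $j\geq1$ the integrand vanishes along straight segments. Shrinking $K$ by a factor $\lambda$ multiplies $R_j$ by $\lambda^{2j-1}$.

Let $\psi(t)$ be the measure of $\{(x,y):\|\gamma(x)-\gamma(y)\|\le t\}$. For small $t\ge0$ this is the restriction of a smooth odd function, obtained by inverting $h\mapsto h\sqrt{1-u}$. Since $B_K(s)=\int t^sd\psi(t)$, its Taylor series is (see [O-S])

$$\psi(t)\sim\sum_{j\ge0}\frac{R_j(K)}{2j+1}\,t^{2j+1}.\tag{1-3}$$

Consider now the helix $x\mapsto(x,\varrho\cos x,\varrho\sin x)$, and put $q=\varrho^2/(1+\varrho^2)$. After rescaling we have $u=q(1-h^{-2}\sin^2h)$. So the integrand of (1-2) is a positive multiple of the polynomial

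$$p_j(q)=[h^{2j}]\,\bigl(1-q(1-h^{-2}\sin^2h)\bigr)^{-j-1/2}.$$

**Lemma 1.1.** *For $j\ge2$, $p_j$ takes both signs on $(0,1)$.*

**Proof.** Put $c=j+\frac12$. Euler's integral gives

$$m(a):=\int_0^1q^{a-1}(1-q)^{c-a-1}p_j(q)\,dq=\frac{\Gamma(a)\Gamma(c-a)}{\Gamma(c)}\,[h^{2j}]\Bigl(\frac h{\sin h}\Bigr)^{2a}$$

for $0<a<c$. As $p_j(0)=0$, this persists for $a>-1$ by analytic continuation. The classical expansions of $\sin h/h$, $\log(h/\sin h)$ and $h/\sin h$ yield

$$m(-\tfrac12)=\frac{(-1)^{j+1}2\sqrt\pi\,j!}{\Gamma(c)(2j+1)!},\qquad m(0)=\frac{2\zeta(2j)}{j\pi^{2j}},\qquad 0<m(\tfrac12)<\frac{2\sqrt\pi\,\Gamma(j)}{\Gamma(c)\pi^{2j}}.$$

So $p_j$ is somewhere positive, and for even $j$ it is somewhere negative.

Let $j$ be odd and suppose $p_j\ge0$. Then $m(0)^2\le m(-\frac12)m(\frac12)$ by Cauchy–Schwarz. Log-convexity of $\Gamma$ gives $\Gamma(j)\,j!\le2\Gamma(c)^2$, and we obtain $(2j+1)!\le2j^2\pi^{2j+1}$. This is false for $j=5$, hence for all $j\ge5$. Finally, $p_3=\frac1{90}q-\frac7{30}q^2+\frac{77}{144}q^3$ is negative at $q=\frac15$. ∎

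## 2. The beta function of a rectifiable curve

We use Landau's theorem [W, Ch. II, §5]: the Laplace transform of a positive measure on a half-line has no holomorphic extension to a neighborhood of its (real, finite) abscissa of convergence.

Write $T=\sum T_\xi e^{i\xi x}$, where $\xi$ runs over the nonzero elements of $\frac{2\pi}L\mathbb Z$. Set

$$Z(s)=\sum\|T_\xi\|^2|\xi|^{-s-1},\qquad U_k(h)=\int u(x,h)^k\,dx .$$

Thus $Z(-\tau)<\infty$ if and only if $\gamma\in H^{(\tau+1)/2}$. Parseval's formula gives

$$U_1(h)=L\sum\|T_\xi\|^2\,e(\xi h),\qquad e(h)=\frac{h^2-2+2\cos h}{h^2}\geq0.\tag{2-1}$$

The next statement says that the first unexpected singularity of $B_K$ is that of $Z$.

**Proposition 2.1.** *Let $\gamma$ be injective, let $T\in H^\alpha$ with $\alpha>\frac12$, and let $0<\delta<\min(1,\alpha-\frac12)$. Then $(M_{1+2\delta})$ holds, and the function*

$$\cos\frac{\pi s}2\,B_K(s)-\frac{\pi Ls}{\Gamma(2-s)}\,Z(s)$$

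*extends holomorphically to the strip $-1-2\alpha-\delta<\operatorname{Re}s<-1$.*

**Proof.** Put $\beta=2\alpha+\delta$. By Cauchy–Schwarz, $\sum\|T_\xi\||\xi|^\delta<\infty$. So $T$ is Hölder continuous and $u\le Ch^{2\delta}$. Choose $h_0$ such that $u\le\frac12$ for $h\le h_0$. By injectivity, the region $h\ge h_0$ contributes an entire function to (1-1). For $h\le h_0$, and $k_0$ large, we have

$$\int(1-u)^{s/2}dx=L-\frac s2U_1(h)+\sum_{k=2}^{k_0}(-1)^k\binom{s/2}kU_k(h)+O(h^\beta),\tag{2-2}$$

locally uniformly in $s$. This gives $(M_{1+2\delta})$.

We claim that for $k\ge2$, $U_k(h)$ is an even polynomial plus $O(h^\beta)$. We have

$$U_k(h)=2^{-k}L\sum_{\xi_1+\dots+\xi_{2k}=0}\ \prod_{i=1}^k(T_{\xi_{2i-1}}\cdot T_{\xi_{2i}})\ \phi_\xi(h).\tag{2-3}$$

Here $\phi_\xi$ is an even function, which is an average of products of $2k$ factors $e^{ia\xi_lh}-e^{ib\xi_lh}$, one for each $l$.

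Let $N\ge N'\ge\eta$ be the three largest of the $|\xi_l|$. Using the factor which belongs to $\eta$, we get

$$|\phi_\xi(h)|\le C(\eta h)^\delta\ \text{ for all }h>0,\qquad|\phi_\xi^{(p)}(h)|\le C_p(\eta/N)^\delta N^p\ \text{ for }N|h|\le1 .$$

Hence $\phi_\xi$ differs from the sum of its Taylor terms of degree $<\beta$ by at most

$$C(\eta/N)^\delta(Nh)^\beta=C\eta^\delta N^{2\alpha}h^\beta .$$

For $Nh\le1$ this is Taylor's formula. For $Nh\ge1$ one bounds $\phi_\xi$ and each Taylor term separately.

Since the $\xi_l$ add up to $0$, we have $N\le(2k-1)N'$. Applying Cauchy–Schwarz to the two largest frequencies, we find

$$\sum\eta^\delta N^{2\alpha}\prod_l\|T_{\xi_l}\|\le C\|T\|_{H^\alpha}^2\Bigl(\sum\|T_\xi\||\xi|^\delta\Bigr)\Bigl(\sum\|T_\xi\|\Bigr)^{2k-3}<\infty .$$

The same sum dominates the Taylor coefficients, so the claim follows.

Therefore all terms of (2-2) other than $U_1$ contribute functions meromorphic in $\operatorname{Re}s>-1-\beta$, with at most simple poles at odd integers. The factor $\cos(\pi s/2)$ removes these poles.

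The remaining contribution is $-s\int_0^{h_0}h^sU_1\,dh$. Replacing $h_0$ by $\infty$ changes it by a function holomorphic in $\operatorname{Re}s<-1$. We conclude by (2-1) and the Mellin transform

$$\int_0^\infty h^se(h)\,dh=2\Gamma(s-1)\sin\frac{\pi s}2=\frac{-\pi}{\cos(\pi s/2)\,\Gamma(2-s)},\qquad-3<\operatorname{Re}s<-1.\quad∎$$

**Proof of Theorem 0.1.** Assume $(M_\sigma)$. Write $d=h\sqrt{1-u}\le h$ for the chord length, and set

$$\Phi(s)=B_K(s)-\frac{2L(L/2)^{s+1}}{s+1}=2\int_0^{L/2}\!\!\int(d^s-h^s)\,dx\,dh .$$

This function continues holomorphically to $\operatorname{Re}s>-\min(\sigma,3)$. The level sets of $\gamma$ have measure zero, because $\|\gamma'\|=1$ almost everywhere. So $d>0$ almost everywhere, and $\Phi(0)=0$.

For $\operatorname{Re}s>0$ we have $-\Phi(s)/s=\int_0^{L/2}t^{s-1}\nu(t)\,dt$, where $\nu(t)\ge0$ is twice the measure of $\{(x,h):d<t<h\le L/2\}$. Landau's theorem gives

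$$\iint(d^{-\tau}-h^{-\tau})\,dx\,dh<\infty\qquad\text{for }1<\tau<\min(\sigma,3).\tag{2-4}$$

We now argue as in [Bl]. We have $d^{-\tau}-h^{-\tau}\ge\frac\tau2h^{-\tau}u$. By (2-1), $\int_0^{L/2}h^{-\tau}U_1\,dh$ is comparable to $Z(-\tau)$, locally uniformly for $\tau\in(1,3)$. So $\gamma\in H^{(\tau+1)/2}$ for all $\tau$ as in (2-4).

If $\gamma$ is bi-Lipschitz, then also $|d^s-h^s|\le C_s h^{\operatorname{Re}s}u$, with $C_s$ locally bounded. Together with the above, this proves the theorem for $\sigma\le2$.

Now let $\sigma>2$, and take $\tau>2$ in (2-4). Then $\gamma$ is injective. Indeed, if $\gamma(x)=\gamma(y)$ with $x\ne y$, then $\|\gamma(x+a)-\gamma(y+b)\|\le|a|+|b|$, and the integral (2-4) diverges. Moreover $\alpha_0=\sup\{\alpha:T\in H^\alpha\}$ exceeds $\frac12$.

Suppose that $1+2\alpha_0<\sigma$. Choose $\alpha<\alpha_0$ and $\delta$ as in Proposition 2.1, with $2\alpha+\delta>2\alpha_0$. Then $Z$ extends holomorphically to a neighborhood of $-1-2\alpha_0$, which is its abscissa of convergence. This contradicts Landau's theorem. Hence $\alpha_0\ge(\sigma-1)/2$, which is the "only if" part of (1).

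Conversely, let $\gamma$ be injective and $\alpha_0\ge(\sigma-1)/2$. Apply Proposition 2.1 with $\alpha<(\sigma-1)/2$ and $2\alpha+\delta>\sigma-1$. As $Z$ is holomorphic in $\operatorname{Re}s>-\sigma$, we get $(M_\sigma)$. As $Z(s)\to Z(-\sigma)\in(0,\infty]$ when $s$ decreases to $-\sigma$, we get (2).

For $j\ge1$ and $2j+1<\sigma$, the proof of Proposition 2.1 gives

$$R_j=2\sum_{k=1}^j(-1)^k\binom{-j-1/2}k[h^{2j}]\,U_k,$$

with the coefficients computed termwise in (2-3). Since $|[h^{2j}]\phi_\xi|\le CN^jN'^j$, this is a continuous function of $T\in H^j$. For smooth $T$ it equals (1-2). This proves (3). ∎

## 3. Perturbations of the circular knot

From now on, *Gevrey* means that the derivatives of order $l$ are bounded by $C^{l+1}l!^{10/9}$. Such functions are stable under products, composition and inversion, with constants that depend only on those of the data [K].

A sequence $(r_j)$ is called *moderate* if $|r_j|\le C^{j+1}(2j)!^{1/9}$. A series $\sum y_mH^m$ is called *moderate* if $|y_m|\le C^{m+1}m!^{1/9}$. By (1-3), the residues of a Gevrey knot form a moderate sequence.

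For small smooth real functions $f,g$ supported in $[-\frac12,\frac12]$, let $K_{f,g}$ be the knot

$$\gamma(x)=\bigl((1+f(x))\cos x,\ (1+f(x))\sin x,\ g(x)\bigr),\qquad x\in\mathbb R/2\pi\mathbb Z .$$

In this section $x$ is no longer arc length. Put $\Delta_j(f,g)=R_j(K_{f,g})-R_j(K_{0,0})$.

**Proposition 3.1.** *Let $(r_j)$ be moderate, and let $\mathcal U$ be a $C^\infty$ neighborhood of $(0,0)$. There is an integer $J$ with the following property. For every real sequence $(r_j')$ with $|r_j'|\le|r_j|$, some $(f,g)\in\mathcal U$ satisfies $\Delta_j(f,g)=r_j'$ for all $j\ge J$.*

The idea is that, to second order, $g$ acts through the positive function $|\hat g|^2$, whereas a suitable $f$ acts through a negative function. Starting from a pair whose effects cancel, we can then move in every direction.

### 3.1. The second variation

Put $t=2\sin(H/2)$, and consider the even formal series

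$$Y(f,g)=\sin H\sum_{j\ge0}\frac{\Delta_j(f,g)}{4j+2}\,t^{2j+1}.$$

Write $x_\pm=x\pm h/2$, $f_\pm=f(x_\pm)$ and $D=4\sin^2(h/2)$. The chord length $d$ and the density $W=\|\gamma'(x_+)\|\,\|\gamma'(x_-)\|$ satisfy

$$d^2=(1+f_+)(1+f_-)D+(f_+-f_-)^2+(g_+-g_-)^2,$$

$$W=1+f_++f_-+f_+f_-+\tfrac12(f_+'^2+f_-'^2+g_+'^2+g_-'^2)+\text{terms of degree}\ge3 .$$

Define $X(x,h)$ by $2\sin(X/2)=d\operatorname{sgn}h$. Fix a real even function $\chi$ of Gevrey order $21/20$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\rho(H)\,dH$ be the image of $\chi(h)W\,dx\,dh$ under $X$. By (1-3), $Y$ is the Taylor series of

$$\sin H\int_0^H(\rho-2\pi).\tag{3-1}$$

For a test function $F$ supported in a small interval $(0,\epsilon)$, we have

$$\int_{H>0}F(D(H))\rho\,dH=\iint_{h>0}F(d^2)W\,dx\,dh .$$

Let $A(h)=\int f(x)f(x+h)\,dx$, and let $A_g$ be defined in the same way from $g$. The part of the right side which is quadratic in $(f,g)$ is the integral over $h>0$ of

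$$D^2(A(0)+A)F''+\bigl(2DA(0)+3DA+2A(0)-2A+2A_g(0)-2A_g\bigr)F'+\bigl(A-A''(0)-A_g''(0)\bigr)F,$$

where $F,F',F''$ are evaluated at $D$. We integrate by parts, using $F'(D)=(2\sin h)^{-1}\partial_hF(D)$. The quadratic part of $Y$ is found to be $Y^{\rm rad}(A)+Y^{\rm ver}(A_g)$, where

$$Y^{\rm ver}(A)=A-A(0)-A''(0)H\sin H,\tag{3-2}$$

$$Y^{\rm rad}(A)=Y^{\rm ver}(A)+\Bigl(\frac{D^2(A(0)+A)}{4\sin H}\Bigr)'-DA(0)-\frac32DA+\sin H\int_0^HA.\tag{3-3}$$

Here $D=D(H)$. In the same way, the linear part of $Y$ is the convergent series

$$Y_1(f)=2\sin H\,\bigl(H-\tan\tfrac H2\bigr)\int f .$$

### 3.2. Negligible series

We use $\hat F(\xi)=\int Fe^{-i\xi H}dH$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Put

$$w=e^{-\langle\xi\rangle^{3/4}},\qquad v=\tfrac{256}{27}\langle\xi\rangle^{-1/4}w,\qquad M=e^{-|\xi|^{9/10}}.$$

If $b$ is holomorphic near $[-\frac12,\frac12]$, then $|\widehat{\chi b}|\le CM$.

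For a real even function $E$, let $\|E\|=\operatorname{ess\,sup}|E|/w$. Let $[E]$ be the Taylor series of the inverse Fourier transform of $E$; it depends only on the moments of $E$. Let $V_J$ be the span of $1$ and of the series $t^{2j+1}\sin H$ with $j<J$.

A set of even series is called *negligible* if for each $\delta>0$ there is a $J$ such that every member of the set lies in $[E]+V_J$ for some $E$ with $\|E\|\le\delta$. Sums and scalar multiples of negligible sets are negligible.

**Lemma 3.2.** *The following are negligible:*

*(a) the set of series $Y_{r'}=\sin H\sum r_j't^{2j+1}/(4j+2)$ with $|r_j'|\le|r_j|$, for a fixed moderate $(r_j)$;*

*(b) any moderate even series;*

*(c) the series $[E]$, if $\|E\|<\infty$ and $E=o(w)$ at infinity;*

*(d) the series $Y^{\rm rad}([v])+[w]$.*

**Proof.** (a) We use Borel's construction. By Leibniz' rule, the Fourier transform of $H^m\chi(H)$ is at most $C2^mM$. For even $m\ge2$ put $\theta=m^{-2/9}$. The Fourier transform $E_m$ of $H^m\chi(H/\theta)$ satisfies $[E_m]=H^m$ and

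$$\|E_m\|\le C2^m\theta^{m+1}\sup_\xi\exp\bigl(\langle\xi\rangle^{3/4}-|\theta\xi|^{9/10}\bigr)\le C^{m}m^{-2m/9},$$

because the exponent is at most $C\theta^{-9/2}=Cm$.

Remove from $Y_{r'}$ the terms with $j<J$. By Cauchy's estimates on $|H|=1$, what remains is a series $\sum_{m>2J}y_mH^m$ with $|y_m|\le C^{m}m!^{1/9}$, where $C$ is independent of $J$ and $r'$. This series equals $[\sum y_mE_m]$, and $\sum_{m>2J}C^mm!^{1/9}m^{-2m/9}\to0$ as $J\to\infty$.

(b) Substituting $H=2\arcsin(t/2)$ shows that such a series is a constant plus some $Y_r$ with $r$ moderate.

(c) Split $E$ into a part of small norm and a compactly supported part. The second part gives a convergent series.

(d) We have $w(\xi-\zeta)/w(\xi)\le e^{|\zeta|^{3/4}}$, and this ratio tends to $1$ as $|\xi|\to\infty$. So dominated convergence gives the following rule. If $\hat F/w$ is bounded and tends to $e_0$ at infinity, and $b$ is as above, then $\widehat{\chi bF}/w$ is bounded and tends to $b(0)e_0$.

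Let $\hat A=v$. Up to a convergent series, (3-3) has the form

$$b_1H^3A'+b_0A+\sin H\int_0^HA,$$

with $b_0,b_1$ holomorphic and $b_1(0)=\frac14$. The Fourier transform of $H^3A'$ is $(\xi v)'''=-4w+o(w)$. By the rule and (c), the first term is $-[w]$ plus a negligible series.

The second term is negligible since $v=o(w)$. For the third, split $v$ at $|\xi|=1$. The low frequencies give a convergent series, and the high frequencies give a primitive with Fourier transform $v/(i\xi)=o(w)$. ∎

### 3.3. Perturbations with a given autocorrelation

To control the terms of higher order, we place different ranges of frequencies on disjoint arcs.

Let $Q=\hat\chi/2\pi$. It has integral $1$, and its moments of positive order vanish. Let $G$ be the multiple of $M*\hat\chi^2$ with integral $1$. Both functions are entire, of exponential type at most $1$. From $M(\xi)M(\zeta)\le M(\xi-\zeta)\le M(\xi)/M(\zeta)$ we see that $G$ is bounded above and below by positive multiples of $M$. Fix $c_0>0$ with $c_0|Q|\le G/2$.

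Put $\lambda_k=1.01^k$, $I_0=[0,\lambda_1)$, and $I_k=[\lambda_k,\lambda_{k+1})$ for $k\ge1$. Put $\ell(\eta)=c_1\langle\eta\rangle^{-1/10}$ and $\ell_k=\max_{I_k}\ell$, with $c_1$ so small that $\sum\ell_k<\frac14$. Define

$$G_\eta(\xi)=\ell(\eta)\,G\bigl(\ell(\eta)(\xi-\eta)\bigr),$$

and define $Q_\eta$ in the same way. For $\mu\in\{v,w\}$ and $E$ real and even with $|E|\le c_0\mu$, set

$$S_k(\xi)=\int_{|\eta|\in I_k}\bigl(\mu(\eta)G_\eta(\xi)+E(\eta)Q_\eta(\xi)\bigr)d\eta,\qquad\tilde\mu(\xi)=\int\mu(\eta)G_\eta(\xi)\,d\eta .$$

Each $S_k$ is even, positive on $\mathbb R$, and of exponential type at most $\ell_k$. Since $\int pQ_\eta=p(\eta)$ for every polynomial $p$, we have

$$\sum_k[S_k]=[\tilde\mu]+[E].\tag{3-4}$$

We also have

$$\tilde\mu/\mu\to1\quad\text{at infinity}.\tag{3-5}$$

To see this, let $\xi\to+\infty$. The region $|\eta-\xi|>\xi/2$ contributes $O(e^{-c\xi^{0.81}})=o(\mu)$. In the remaining region put $\eta=\xi-\zeta/\ell(\xi)$, so that $|\zeta|\le C\xi^{9/10}$. The ratio $\ell(\eta)/\ell(\xi)$ lies in $[\frac12,2]$ and tends to $1$ for fixed $\zeta$. Moreover

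$$|\log(\mu(\eta)/\mu(\xi))|\le C\xi^{-3/20}|\zeta|\le C\xi^{-3/50}|\zeta|^{9/10}.$$

So (3-5) follows by dominated convergence.

We now use Akhiezer's factorization theorem [Bo, §7.5]. It says that an entire function of exponential type at most $\ell$, which is bounded and nonnegative on $\mathbb R$, equals $|F|^2$ on $\mathbb R$, where $F$ is entire of type at most $\ell/2$ and has no zeros in the open upper half-plane.

By Hadamard's factorization, $F$ is unique up to a factor $e^{ia+ib\xi}$ with $a,b$ real. As $S_k$ is even, comparing $F(\xi)$ with $\overline{F(-\bar\xi)}$ shows that we may take these two functions equal. By the Paley–Wiener theorem, we obtain

$$S_k=|\hat\varphi_k|^2,$$

with $\varphi_k$ real and supported in an interval of length $\ell_k$. Subject to the condition on zeros, $\varphi_k$ is unique up to sign and translation.

Writing $\lambda=\lambda_k$, the definition of $S_k$ gives

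$$|\hat\varphi_k(\xi)|\le C\lambda\,e^{-\lambda^{3/4}/2}\exp\Bigl(-c\bigl(\lambda^{-1/10}\operatorname{dist}(|\xi|,I_k)\bigr)^{9/10}\Bigr).\tag{3-6}$$

The last factor is at most $Ce^{-c(|\xi|/\lambda)^{9/10}}$, and therefore

$$|\varphi_k^{(l)}|\le Ce^{-\lambda^{3/4}/3}(C\lambda)^l\,l!^{10/9}.\tag{3-7}$$

Here and below, the constants do not depend on $k$ or $E$.

### 3.4. The terms of higher order

Let $(f,g)$ be $(\varphi_k,0)$ or $(0,\varphi_k)$. Let $\rho_\varepsilon$ be the density of §3.1 for $(\varepsilon f,\varepsilon g)$. Let $\rho^*$ be $\rho_\varepsilon$ minus its Taylor polynomial of degree $2$ in $\varepsilon$, and let $N_k$ be the Fourier transform of $\chi(H)\sin H\int_0^H\rho^*$. By (3-1), $[N_k]$ is the part of $Y(\varepsilon f,\varepsilon g)$ of order at least $3$ in $\varepsilon$.

**Lemma 3.3.** *There is an $\varepsilon_0>0$, independent of $k$ and $E$, such that $\|N_k\|\le C\varepsilon^3/\lambda_k$ for $0<\varepsilon\le\varepsilon_0$.*

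**Proof.** Write $\lambda=\lambda_k$ and $\varphi=\varphi_k$. It is enough to prove

$$\int|\widehat{\rho^*}(\omega)|\,e^{|\omega|^{3/4}}d\omega\le C\varepsilon^3/\lambda.\tag{3-8}$$

Indeed, $\int_0^H\rho^*=H\int_0^1\rho^*(aH)\,da$. Dilation by $a\le1$ does not increase the weighted integral in (3-8), and the Fourier transform of $\chi H\sin H$ is $O(M)$.

Put

$$z=\bigl(\varphi_+,\ \varphi_-,\ \varphi_+',\ \varphi_-',\ (\varphi_+-\varphi_-)/h\bigr).$$

The formulas of §3.1 show that $\Xi=X-h$ and $W-1$ are holomorphic functions of $(h,\varepsilon z)$, for $|h|\le\frac32$ and $\varepsilon z$ small, and that they vanish at $\varepsilon z=0$.

*The range $|\omega|\ge\lambda^{10}$.* By (3-7), $\lambda\Xi$ and $W$ are Gevrey functions of $(\varepsilon,\lambda h)$, uniformly in $k$ and $x$. For small $\varepsilon_0$ we have $\frac12\le\partial_hX\le2$. Inverting the map $\lambda h\mapsto\lambda X$, we get

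$$|\partial_\varepsilon^3\partial_H^l\rho_\varepsilon|\le C(C\lambda)^l\,l!^{10/9}.$$

Hence $|\widehat{\rho^*}(\omega)|\le C\varepsilon^3e^{-c(|\omega|/\lambda)^{9/10}}\le C\varepsilon^3e^{-c|\omega|^{0.81}}$ in this range. Its contribution satisfies (3-8).

*The range $|\omega|\le\lambda^{10}$.* Put $\omega_0=\frac32\lambda$ and $\kappa_0=\frac14\omega_0^{3/4}$. Define

$$\Theta(\omega)=\tfrac34\omega_0^{-1/4}|\omega|\ \text{ for }|\omega|\le\omega_0,\qquad\Theta(\omega)=|\omega|^{3/4}-\kappa_0\ \text{ for }|\omega|\ge\omega_0 .$$

This function is increasing and concave in $|\omega|$, hence subadditive. It satisfies $|\omega|^{3/4}-\kappa_0\le\Theta(\omega)\le|\omega|^{3/4}$. So the functions $\int e^{i\omega h}dm(\omega)$, with the norm $\int e^{\Theta}d|m|$, form a Banach algebra $\mathcal A$ (a Beurling algebra).

For fixed $x$, each entry of $z$ is an average of functions $\varphi(x+ah)$ or $\varphi'(x+ah)$ with $|a|\le\frac12$. Its norm in $\mathcal A$ is thus at most

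$$\int|\hat\varphi(\xi)|(1+|\xi|)e^{\Theta(\xi/2)}d\xi\le C\nu,\qquad\nu=e^{-0.15\lambda^{3/4}}.$$

This follows from (3-6). For $|\xi|\le1.02\lambda$ we use $\Theta(0.51\lambda)<0.346\,\lambda^{3/4}$. For $|\xi|\geq1.02\lambda$, the last factor of (3-6) is at most $Ce^{-c|\xi|^{0.81}}$.

Expand $\Xi$ and $W-1$ in powers of $\varepsilon z$. Multiply the coefficients by $\chi(h/2)$, which is $1$ on the support of $\chi$. The coefficients of degree $l$ then have norm at most $C^l$ in $\mathcal A$. Consequently $We^{-i\omega\Xi}$ is a bounded holomorphic $\mathcal A$-valued function of $\varepsilon$ on the disc $|\varepsilon|\le c/((1+|\omega|)\nu)$. For $|\omega|\le\lambda^{10}$, this disc contains $|\varepsilon|\le2\varepsilon_0$ if $\varepsilon_0$ is small. Now

$$\hat\rho_\varepsilon(\omega)=\iint\chi(h)e^{-i\omega h}\,We^{-i\omega\Xi}\,dh\,dx,$$

and $|\widehat{\chi F}(\omega)|\le Ce^{-\Theta(\omega)}\|F\|_{\mathcal A}$ for $F\in\mathcal A$. Cauchy's estimate in $\varepsilon$, together with $\kappa_0<0.34\,\lambda^{3/4}$, gives

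$$|\widehat{\rho^*}(\omega)|\,e^{|\omega|^{3/4}}\le C\varepsilon^3\lambda^{30}\nu^3e^{\kappa_0}\le C\varepsilon^3\lambda^{30}e^{-0.11\lambda^{3/4}}.$$

This proves (3-8). ∎

### 3.5. Proof of Proposition 3.1

Choose pairwise disjoint closed intervals in $(-\frac12,\frac12)$, two of length $\ell_k$ for each $k$. They will carry functions $f_k$ and $g_k$.

By (3-5), the function $E_0$ which equals $v-\tilde v$ for large $|\xi|$, and $0$ elsewhere, can be taken to satisfy $|E_0|\le c_0v$. Let $f_k$ be the functions $\varphi_k$ attached to $(v,E_0)$, and put $f=\sum f_k$.

Let $\mathcal K$ be the set of real even $E$ with $\|E\|\le c_0$. It is convex, compact and metrizable in the weak-\* topology. For $E\in\mathcal K$, let $g_k$ be the functions $\varphi_k$ attached to $(w,E)$, and put $g_E=\sum g_k$. By (3-7), these sums converge in $C^\infty$, and the $g_E$ form a bounded set.

The residues are integrals of local expressions, so $Y$ is additive over perturbations with disjoint supports. By (3-4), the autocorrelations of the $f_k$ add up to $[v]$ plus a convergent series. Those of the $g_k$ add up to $A_E=[\tilde w]+[E]$. Therefore

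$$Y(\varepsilon f,\varepsilon g_E)=\varepsilon Y_1(f)+\varepsilon^2\bigl(Y_*+[E]-A_E(0)-A_E''(0)H\sin H\bigr)+[N(E)].\tag{3-9}$$

Here $Y_*$ does not depend on $E$, and differs from $Y^{\rm rad}([v])+[\tilde w]$ by a convergent series. It is negligible by Lemma 3.2 and (3-5). The function $N(E)$ is the sum of the remainders of Lemma 3.3, so $\|N(E)\|\le C\varepsilon^3$. The number $A_E''(0)$ is bounded and continuous on $\mathcal K$.

The map $E\mapsto N(E)$ is also weak-\* continuous. Indeed, if $E_i\to E$, then $S_k$ converges pointwise for each $k$. By (3-7), every subsequence of the corresponding $g_k$ has a further subsequence which converges in $C^\infty$. By Hurwitz's theorem and the uniqueness in §3.3, the limit is the function $g_k$ attached to $E$, up to sign and translation. These two operations are isometries of $\mathbb R^3$ and do not change $N_k$. So each $N_k$ converges pointwise, and Lemma 3.3 provides domination.

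Fix $\varepsilon$ so small that $\|N(E)\|\le c_0\varepsilon^2/3$ and $(\varepsilon f,\varepsilon g_E)\in\mathcal U$ for all $E\in\mathcal K$. By Lemma 3.2 there is a $J$, independent of $r'$, such that

$$\varepsilon^{-2}\bigl(Y_{r'}-\varepsilon Y_1(f)\bigr)-Y_*\in[E']+V_J,\qquad H\sin H\in[E'']+V_J,$$

with $\|E'\|\le c_0/3$ and $\sup_{\mathcal K}|A_E''(0)|\,\|E''\|\le c_0/3$. The map

$$E\longmapsto E'+A_E''(0)E''-\varepsilon^{-2}N(E)$$

sends $\mathcal K$ continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point $E$. For this $E$, (3-9) gives $Y(\varepsilon f,\varepsilon g_E)-Y_{r'}\in V_J$. This means that $\Delta_j(\varepsilon f,\varepsilon g_E)=r_j'$ for all $j\ge J$. ∎

## 4. Knots with prescribed residues

It remains to adjust finitely many residues. We do this by gluing arcs whose local invariants add up, a device used for billiard invariants in [B-K].

A *piece* is the graph of a smooth compactly supported map $\mathbb R\to\mathbb R^2$. For $j\ge2$, formula (1-2) defines its residues $R_j$. Let $\mathcal P$ be the set of the sequences $(R_j)_{j\ge2}$ so obtained. Placing pieces one after another shows that $\mathcal P$ is closed under addition. It is also stable under the scalings $\delta_\lambda(p)=(\lambda^{2j-1}p_j)_j$, $\lambda>0$.

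A Gevrey piece has moderate residues, since it can be inserted in a straight part of a Gevrey knot. Fix a Gevrey piece $C_0$ which contains an arc of a unit circle of length greater than $1$. Proposition 3.1 applies to this arc, and small perturbations of $C_0$ are again pieces.

**Proposition 4.1.** *$\mathcal P$ contains every finitely supported sequence.*

**Proof.** Let $\mathcal P_m\subset\mathbb R^{m-1}$ consist of the $p\in\mathcal P$ with $p_j=0$ for $j>m$. We first show that for large $m$:

$(*)$ each of the coordinates $p_2,\dots,p_m$ takes both signs on $\mathcal P_m$.

Apply Proposition 3.1 with $r_j=|R_j(C_0)|+1$. We get a $J$ such that, for every $i\ge J$ and each sign, some $p\in\mathcal P_i$ has $p_i=\pm1$.

Now fix $i<J$ and a sign. Take a helix whose integrand in (1-2) has this sign for $j=i$ (Lemma 1.1). Cut it off after many turns to obtain a Gevrey piece. The two ends contribute a fixed amount, so $R_i$ has the chosen sign and can be made larger than $|R_i(C_0)|+1$ in absolute value. Append a perturbation of $C_0$ which changes $R_i$ by less than $1$ and makes all sufficiently high residues of the total vanish. This gives a finitely supported $p\in\mathcal P$ with $p_i$ of the chosen sign. As there are finitely many $i<J$, $(*)$ holds for all large $m$.

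Let $\Lambda=\sum\Lambda_jp_j$ be a nonzero linear form on $\mathbb R^{m-1}$, with last nonzero coefficient $\Lambda_i$. By $(*)$ there is a $p\in\mathcal P_m$ with $\Lambda_ip_i<0$. Then $\Lambda(\delta_\lambda p)<0$ for large $\lambda$. So the convex cone generated by $\mathcal P_m$ is all of $\mathbb R^{m-1}$.

The same choice of $p$ shows that no nonzero $\Lambda$ annihilates all the vectors $\frac d{d\lambda}\delta_\lambda p$. Choose a basis among these vectors. The inverse function theorem, applied to $(\lambda_i)\mapsto\sum\delta_{\lambda_i}p^{(i)}$, shows that $\mathcal P_m$ contains a ball, say with center $z$ and radius $\epsilon$.

By addition, $\mathcal P_m$ contains the ball with center $Nz$ and radius $N\epsilon$, for every integer $N\ge1$. Write $-z=\sum a_iq^{(i)}$ with $a_i\ge0$ and $q^{(i)}\in\mathcal P_m$. Adding $\sum\lfloor Na_i\rfloor q^{(i)}$, we see that $\mathcal P_m$ contains the ball with center $0$ and radius $N\epsilon-O(1)$. Hence $\mathcal P_m=\mathbb R^{m-1}$. ∎

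**Proof of Theorem 0.2.** We prove it for every moderate sequence $(r_j)$. Let $K_1$ be a Gevrey knot of the given type, formed by a rectangle with rounded corners and a small knot tied in one side. Lengthening the straight parts does not change $R_j(K_1)$ for $j\ge1$. Once they are long enough, any given piece can be inserted in the opposite side without creating self-intersections or changing the knot type.

So it is enough to show that the moderate sequence $(r_j-R_j(K_1))_{j\ge2}$ belongs to $\mathcal P$. By Proposition 3.1, it agrees for large $j$ with the residues of a perturbation of $C_0$. The difference is finitely supported, and so belongs to $\mathcal P$ by Proposition 4.1.

For the statement on poles, take $r_j=1$ if $-2j-1\in S$ and $r_j=0$ otherwise. ∎

## 5. The case of analytic knots

**Proposition 5.1.** *For a real-analytic knot $K$, the series $\sum R_j(K)t^{2j}$ has radius of convergence at most the diameter of $K$. In particular $B_K$ has infinitely many poles.*

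**Proof.** Consider the open annulus $\{0<y-x<L\}/\mathbb Z(L,L)$. On it, the function $d=\|\gamma(x)-\gamma(y)\|$ is analytic and positive, and it tends to $0$ at the boundary.

For small $t$, the component $C_t$ of $\{d=t\}$ near $y=x$ is a non-contractible periodic orbit of the Hamiltonian flow of $d$ for the form $dx\wedge dy$. Its period is

$$\Pi(t)=\oint_{C_t}|\nabla d|^{-1}=\tfrac12\psi'(t)=\tfrac12\sum R_jt^{2j}.$$

Continue this family of regular closed level curves over a maximal interval $0<t<t_*$. Then $t_*\le\operatorname{diam}K$, and $\Pi$ is analytic on $(0,t_*)$.

If the radius of convergence exceeded $t_*$, then $\Pi$ would be bounded near $t_*$. A sequence of the orbits $C_t$, with $t\to t_*$, would then converge to a periodic orbit in the compact set $\{d=t_*\}$. The limit is non-contractible, hence non-constant, so $\nabla d$ does not vanish on it. A neighborhood of it is therefore foliated by regular closed level curves, which continue the family beyond $t_*$. This is a contradiction. ∎

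## References

[Bl] S. Blatt, *Boundedness and regularizing effects of O'Hara's knot energies*, J. Knot Theory Ramifications **21** (2012), 1250010.

[Bo] R. P. Boas, *Entire Functions*, Academic Press (1954).

[Br] J.-L. Brylinski, *The beta function of a knot*, Internat. J. Math. **10** (1999), 415–423.

[B-K] L. Buhovsky and V. Kaloshin, *Non-isometric domains with the same Marvizi–Melrose invariants*, arXiv:1801.00952.

[F-V] E. J. Fuller and M. K. Vemuri, *The Brylinski beta function of a surface*, Geom. Dedicata **179** (2015), 153–160.

[K] H. Komatsu, *The implicit function theorem for ultradifferentiable mappings*, Proc. Japan Acad. Ser. A **55** (1979), 69–72.

[O1] J. O'Hara, *Characterization of balls by generalized Riesz energy*, arXiv:1707.02405.

[O2] J. O'Hara, *Residues of manifolds*, arXiv:2012.01713.

[O-S] J. O'Hara and G. Solanes, *Regularized Riesz energies of submanifolds*, Math. Nachr. **291** (2018), 1356–1373.

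[W] D. V. Widder, *The Laplace Transform*, Princeton Univ. Press (1941).
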